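\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{assumpt}{Assumption}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\EE}{\mathsf{E}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\begin{center}
{\Large\bf Instance-Optimal Truncations of Countable Markov Chains\\[2pt]
under Drift Conditions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
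This paper asks which states should be kept when an infinite Markov chain is truncated in order to compute its stationary distribution with guaranteed accuracy. We give a deterministic procedure that reads the transition matrix one row at a time, and we compare it, chain by chain, with every method that relies on the same drift condition. When the drift is toward a single state, if some method can certify total variation error $\varepsilon$ from $m$ rows, then ours certifies $(1+\delta)\varepsilon$ from at most $(1+1/\delta)m$ rows, for all $m$ and $\delta>0$ at once. The trade-off is sharp when $1/\delta$ is an integer. For drift toward an arbitrary finite set, we obtain a similar result with universal constants and an additive start-up cost, which is shown to be unavoidable. No monotonicity or block structure is assumed. As applications, we obtain best $m$-term convergence rates under geometric drift conditions and an instance-optimal finite state projection for transient distributions.
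\end{abstract}

\section{Introduction}\label{sec-intro}

Models of queues, communication networks and chemical reactions lead to Markov chains with infinitely many states, whose stationary distributions are rarely known in closed form. In practice one keeps a finite set of states, redirects the transitions that leave this set, and solves the resulting linear system (see \cite{Kunt21} for a survey). Two questions then arise: how large is the error, and which states should be kept?

The first question has a long history. Convergence of augmented truncations is studied in \cite{Sene80,Wolf80,Gibs87}. Tweedie \cite{Twee98} derives error bounds for monotone chains, and Masuyama \cite{Masu15,Masu16} extends them to block-monotone chains. Later works remove monotonicity \cite{Masu17,Gupt17,Liu18}. Infanger and Glynn \cite{Infa22a} obtain computable bounds for a general chain and a general truncation set from Lyapunov functions alone.

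Much less is known about the second question. The bounds just mentioned take the truncation set as given. Infanger, Glynn and Liu \cite{Infa22b} prove convergence along the sublevel sets of a suitable Lyapunov function, but do not compare these sets with other sets of similar size. Adaptive rules for enlarging the set are used in performance evaluation, chemical kinetics and verification (see, e.g., \cite{Souz92,Muns06,Dend25,Kret20}). To our knowledge, none of them is known to produce a set whose size is within a constant factor of what is necessary. Exact optimization is hard even for a finite chain given in full: it is NP-complete to decide whether some set of a given size is left with probability at most $\varepsilon$ \cite{Ahma22}.

Our starting point is the following result. Here $P=(p(x,y))$ is an irreducible stochastic matrix with stationary distribution $\pi$, and $\|\cdot\|$ is the total variation norm, normalized as the $\ell^1$-norm.

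\begin{prop}[Theorem 3.1 in \cite{Masu15}]\label{prop-Masu}
Let $P$ be block-monotone on $\bbZ_+\times\{1,\dots,d\}$. Suppose that $PV\le\gamma V+b\one_K$, where $K$ is level zero, $0<\gamma<1$, and $V\ge1$ is nondecreasing in the level. The stationary distribution $\pi_{[k]}$ of the last-column-block-augmented truncation at level $k$ then satisfies
\[
\|\pi_{[k]}-\pi\|\le\frac{b}{1-\gamma}\Big(4\gamma^l+2l\sum_{i=1}^d\frac1{V(k,i)}\Big),\qquad k,l\in\bbN .
\]
\end{prop}

This result turns finitely many rows of $P$ and a drift condition into an approximation with a guaranteed error. We ask for the best guarantee that such information can give on a general countable state space. Fix a finite set $K$ and a function $v\ge0$ such that $Pv\le v-1$ outside $K$. For a finite set $A\supseteq K$, let $R(A)$ be the smallest error that can be guaranteed from this drift condition and the rows indexed by $A$. Let $R^*(m)$ be the infimum of $R(B)$ over all sets $B$ consisting of $K$ and at most $m$ other states (see Definition~\ref{defn-R}). No method with this information can certify an error below $R^*(m)$ from $m$ rows outside $K$, even if it is told which rows are best for the chain at hand.

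In this paper, we construct sets $K=A_0\subset A_1\subset\cdots$ with $|A_n\setminus K|=n$, where $A_{n+1}$ is computed from the rows in $A_n$, together with approximations $\pi_{A_n}$. If $K$ is a single state, then for every chain satisfying the drift condition,
\begin{equation}
\|\pi_{A_n}-\pi\|\le R(A_n)\le\frac{n+1}{n+1-m}\,R^*(m),\qquad 0\le m\le n,
\label{eq-intro}
\end{equation}
and $R(A_n)$ is computable. The procedure is thus instance-optimal in the spirit of \cite{Fagi03}, up to a small loss of accuracy. No deterministic rule has a smaller factor when $m$ divides $n+1$. For a general finite $K$, the factor becomes $(1-48m/(n+1-2L))^{-1}$, where $L$ is the number of states needed to connect the states of $K$ with one another, and a term of order $L$ is necessary. Under a geometric drift condition, the error attained with $O(m)$ rows is, in the $V$-norm, within a constant factor of the error of the best vector supported on $m$ states.

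The procedure has several antecedents. It is a weighted form of the divisible sandpile of Levine and Peres \cite{Levi09}, a deterministic counterpart of internal diffusion limited aggregation \cite{Lawl92}. The counting argument in Lemma~\ref{lem-fill} is of the kind used for covering problems since \cite{BarY81}. On a tree, the procedure is essentially the tree approximation algorithm of Binev \cite{Bine18}, whose guarantee has a factor of the same form as in (\ref{eq-intro}). In that setting the error is a sum of fixed local terms. For a Markov chain, one new row changes the influence of the others, and $R$ is a nonlinear function of the rows. Lemmas~\ref{lem-single} and \ref{lem-linked} overcome this by bounding the gain from \emph{any} set of unread rows in terms of one computable probability vector.

Four sections follow. Section~\ref{sec-prelim} determines the worst-case error for a given truncation set. Section~\ref{sec-main} describes the procedure and proves (\ref{eq-intro}). Section~\ref{sec-ext} treats a general set $K$, and Section~\ref{sec-appl} contains the applications. The lower bounds are proved in the appendix.

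\section{Preliminaries}\label{sec-prelim}

This section fixes the setting and expresses $R(A)$ through quantities computable from the rows in $A$.

\subsection{Definitions and notations}

Let $\bbS$ be a countably infinite set. For a row vector $a$ on $\bbS$, let $\|a\|=\sum_x|a(x)|$ and $a(B)=\sum_{x\in B}a(x)$, and let $a^+$ be its positive part. Let $\delta_x$ be the unit mass at $x$. For probability vectors $q$ and $q'$, we have $\|q-q'\|=2\|(q-q')^+\|=2\|(q'-q)^+\|$.

We fix a finite set $K\subset\bbS$, a state $o\in K$, a function $f>0$ on $\bbS$, and an unbounded function $v\ge0$ on $\bbS$ that vanishes on $K$. Let $\calC$ be the set of irreducible and recurrent stochastic matrices $P$ on $\bbS$ such that
\begin{equation}
Pv(x)\le v(x)-f(x)\quad(x\notin K),\qquad Pv(x)<\infty\quad(x\in K).
\label{eq-drift}
\end{equation}
Unless stated otherwise, we assume that $P\in\calC$. We put $u=v-f$, which is nonnegative outside $K$. The invariant measure $\omega$ of $P$ is unique up to a constant, and $\pi$ denotes the probability vector proportional to $(\omega(x)f(x))_{x\in\bbS}$. This vector is summable by (\ref{eq-rep}) below.

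\begin{rem}\label{rem-f}
For $f\equiv1$, recurrence follows from (\ref{eq-drift}), and $\pi$ is the stationary distribution of $P$. A function satisfying the usual condition $Pv\le v-1+b\one_K$ satisfies (\ref{eq-drift}) once it is set to zero on $K$.

The weight $f$ allows us to cover continuous time. Let $P$ be the recurrent jump chain of a rate matrix $Q$, and let $f(x)$ be the mean holding time at $x$. Then the first inequality in (\ref{eq-drift}) reads $Qv\le-1$, and $\pi$ is the stationary distribution of $Q$. The holding times are then regarded as known.
\end{rem}

\begin{defn}\label{defn-R}
A \emph{truncation set} is a finite subset of $\bbS$ containing $K$. A \emph{completion} of a truncation set $A$ is a matrix $\widetilde P\in\calC$ whose rows indexed by $A$ equal those of $P$. Let $\widetilde\pi$ be the corresponding probability vector. For a probability vector $q$ on $\bbS$ and $m\in\bbZ_+$, define
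\[
W(q;A)=\sup_{\widetilde P}\|q-\widetilde\pi\|,\qquad
R(A)=\inf_qW(q;A),\qquad
R^*(m)=\inf_{|B\setminus K|\le m}R(B),
\]
where $\widetilde P$ ranges over the completions of $A$, and $B$ over truncation sets.
\end{defn}

Clearly $R(A')\le R(A)$ if $A\subseteq A'$.

\begin{rem}\label{rem-model}
Consider any method that knows $K,f,v$, reads some rows, and returns a probability vector $q$ and a number $\varepsilon$. Call it \emph{valid} if $\|q-\pi\|\le\varepsilon$ whenever it halts on a matrix in $\calC$. If it halts on $P$ having read only rows in $B$, then it returns the same answer on every completion of $B$. Hence $\varepsilon\ge R(B)$. Thus $R^*(m)$ is a lower bound for every valid method that reads $m$ rows outside $K$, including methods designed for the particular matrix $P$. Monte Carlo methods that may fail, and methods that use further structural information on unread rows, are outside this comparison.
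\end{rem}

Let $\{X_k;k\in\bbZ_+\}$ be a Markov chain with transition matrix $P$, and let $\PP_x$ and $\EE_x$ refer to $X_0=x$. Let $\sigma_x$ and $\sigma_K$ be the first times $k\ge0$ at which $X_k=x$ and $X_k\in K$, respectively. For $A\subseteq\bbS$, let $T_A=\inf\{k\ge0;X_k\notin A\}$. For a truncation set $A$ and $i\in K$, define
\begin{gather*}
g_i(x)=f(x)\,\EE_i\sum_{k=0}^{T_A}\one\{X_k=x\},\qquad h_i(y)=\PP_i(X_{T_A}=y),\\
t_i=\|g_i\|,\qquad e_i=\sum_{y\notin A}h_i(y)u(y),\qquad M_i=t_i+e_i,\qquad \ell_i=g_i/M_i .
\end{gather*}
The dependence on $A$ is suppressed, and primes refer to a second truncation set $A'$. Irreducibility gives $\EE_iT_A<\infty$, and so $M_i\le\EE_iT_A\cdot\max_{x\in A}(f+Pv)(x)<\infty$.

These quantities depend only on the rows in $A$. Indeed, let $G_A=(I-P_A)^{-1}$, where $P_A=(p(x,y))_{x,y\in A}$. For $x\in A$ and $y\notin A$,
\[
g_i(x)=G_A(i,x)f(x),\qquad h_i(y)=\sum_{z\in A}G_A(i,z)p(z,y),\qquad g_i(y)=h_i(y)f(y).
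\]
Our approximation is $\pi_A=g_o/t_o$. For $f\equiv1$, it is the stationary distribution of the matrix obtained by replacing every unread row with $\delta_o$.

We use two standard facts (see, e.g., \cite{Meyn09}). First, (\ref{eq-drift}) and optional stopping for nonnegative supermartingales give, for $y\notin K$ and any stopping time $\zeta\le\sigma_K$,
\begin{equation}
\EE_y\Big[\sum_{k=0}^{\zeta-1}f(X_k)+v(X_\zeta)\Big]\le v(y).
\label{eq-comparison}
\end{equation}
The second is the \emph{cycle formula}. Let $\zeta\ge1$ be a finite stopping time such that $X_\zeta$ and $X_0$ have the same distribution, and let $c(x)=f(x)\EE\sum_{k<\zeta}\one\{X_k=x\}$. If $\|c\|<\infty$, then $c/f$ is an invariant measure, and hence $\pi=c/\|c\|$.

\subsection{Basic results on truncation sets}

The first proposition describes what happens when $A$ is enlarged. Let $A$ be a truncation set and let $A\subseteq A'\subseteq\bbS$. Write $T=T_A$ and $T'=T_{A'}$, and let $\xi=\inf\{k>T;X_k\in K\}$. For $i,j\in K$, define
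\begin{gather*}
Z(i,j)=\PP_i(\xi<T',\,X_\xi=j),\qquad \eta_i=\EE_i[u(X_{T'});\,T'<\xi],\\
\rho_i(x)=f(x)\,\EE_i\sum_{T<k<\xi,\ k\le T'}\one\{X_k=x\}.
\end{gather*}

\begin{prop}\label{prop-decomp}
For $i\in K$,
\begin{equation}
\|\rho_i\|+\eta_i\le e_i,\qquad
\eta_i\ge\sum_{y\notin A'}h_i(y)u(y),\qquad
\sum_{j\in K}Z(i,j)\le h_i(A').
\label{eq-three}
\end{equation}
If $A'$ is finite, then
\begin{equation}
g_i'=g_i+\rho_i+\sum_{j\in K}Z(i,j)g_j',\qquad
e_i'=\eta_i+\sum_{j\in K}Z(i,j)e_j'.
\label{eq-renewal}
\end{equation}
\end{prop}

\begin{proof}
We have $\xi\ne T'$ because $K\subseteq A'$. Let $\zeta=\min(\xi,T')$. Considering the cases $T'<\xi$ and $\xi<T'$ separately, and using $v=0$ on $K$, we obtain
\[
\|\rho_i\|+\eta_i=\EE_i\Big[\sum_{k=T}^{\zeta-1}f(X_k)+v(X_\zeta)-f(X_T)\Big].
\]
By the strong Markov property at $T$ and (\ref{eq-comparison}), this is at most $\EE_iu(X_T)=e_i$. The other two inequalities in (\ref{eq-three}) hold because $X_T\notin A'$ implies $T'=T<\xi$. Finally, (\ref{eq-renewal}) follows from the strong Markov property at $\xi$.
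\end{proof}

The next proposition identifies the worst-case error. Its upper bound combines the convex representation of Courtois and Semal \cite{Cour84} with the Lyapunov estimate, as in \cite{Infa22a}. We also need the matching lower bound.

\begin{prop}\label{prop-W}
For every truncation set $A$ and probability vector $q$,
\begin{equation}
W(q;A)=2\max_{i\in K}\|(q-\ell_i)^+\|.
\label{eq-W}
\end{equation}
\end{prop}

\begin{proof}
Apply Proposition~\ref{prop-decomp} to a completion $\widetilde P$, with $A'=\bbS$. Then $Z$ is a stochastic matrix on $K$. Let $\alpha$ be a stationary distribution of $Z$. The cycle formula with initial distribution $\alpha$ and stopping time $\xi$, together with $\|\rho_j\|\le e_j$, gives
\begin{equation}
\widetilde\pi=\frac{\sum_j\alpha(j)(g_j+\rho_j)}{\sum_j\alpha(j)(t_j+\|\rho_j\|)}
\ge\frac{\sum_j\alpha(j)(M_j\ell_j+\rho_j)}{\sum_j\alpha(j)M_j}.
\label{eq-rep}
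\end{equation}
Thus $\widetilde\pi$ dominates a convex combination of the vectors $\ell_j$. Since $a\mapsto\|(q-a)^+\|$ is convex and nonincreasing, ``$\le$'' holds in (\ref{eq-W}).

For the converse, fix $i\in K$ and $z\notin A$. Let $P_0$ agree with $P$ on the rows in $A$, and for $y\notin A$ put
\[
p_0(y,z)=\min\{u(y)/v(z),1\},\qquad p_0(y,i)=1-p_0(y,z).
\]
Then $P_0$ satisfies (\ref{eq-drift}). For $0<\theta<1$, the matrix $P_\theta=(1-\theta)P_0+\theta P$ satisfies (\ref{eq-drift}) and is irreducible. It is recurrent, because from every state outside $A$ it enters $\{i,z\}$ in one step with probability at least $1-\theta$. Hence $P_\theta$ is a completion of $A$. Denote its probability vector by $\pi_\theta$.

Since $p_0(z,z)=1-f(z)/v(z)$, under $P_0$ we have $Z(j,i)=1$ for all $j\in K$, and
\[
\rho_i(z)=c_z:=\sum_{y\notin A}h_i(y)\min\{u(y),v(z)\}.
\]
Both $Z(j,i)$ and $\rho_i(z)/f(z)$ are sums of probabilities of finite paths. By Fatou's lemma, the corresponding quantities for $P_\theta$ satisfy $Z(j,i)\to1$ and $\liminf\rho_i(z)\ge c_z$ as $\theta\downarrow0$. In particular $\alpha(i)\to1$. Therefore (\ref{eq-rep}) yields $\liminf\pi_\theta\ge\ell_i+(c_z/M_i)\delta_z$ element-wise. Another use of Fatou's lemma gives
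\[
\tfrac12W(q;A)\ge\liminf_{\theta\downarrow0}\|(\pi_\theta-q)^+\|
\ge\|(\ell_i-q)^+\|+\frac{c_z}{M_i}-q(z).
\]
Let $z$ run through distinct states with $v(z)\to\infty$. Then $q(z)\to0$ and $c_z/M_i\to e_i/M_i=1-\|\ell_i\|$. The right hand side thus tends to $\|(q-\ell_i)^+\|$.
\end{proof}

\begin{cor}\label{cor-R}
For $i,j\in K$,
\begin{equation}
e_i/M_i\le R(A)/2,\qquad \|(g_j/t_j-\ell_i)^+\|\le R(A).
\label{eq-facts}
\end{equation}
In particular, $W(\pi_A;A)\le2R(A)$. If $K=\{o\}$, then
\begin{equation}
W(\pi_A;A)=R(A)=2e_o/M_o .
\label{eq-R-single}
\end{equation}
\end{cor}

\begin{proof}
For any probability vector $q$, we have $e_i/M_i=1-\|\ell_i\|\le\|(q-\ell_i)^+\|\le W(q;A)/2$. Since $g_j/t_j$ is a probability vector dominating $\ell_j$,
\[
\|(g_j/t_j-\ell_i)^+\|\le\|(q-g_j/t_j)^+\|+\|(q-\ell_i)^+\|\le W(q;A).
\]
Taking the infimum over $q$ proves (\ref{eq-facts}), and (\ref{eq-W}) then gives $W(\pi_A;A)\le2R(A)$. If $K=\{o\}$, then $W(\pi_A;A)=2\|\pi_A-\ell_o\|=2e_o/M_o\le R(A)$.
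\end{proof}

\section{Main result}\label{sec-main}

This section describes the procedure and proves (\ref{eq-intro}). The procedure does not simply read the row that looks most important at present. Each unread state accumulates a load in proportion to its importance, and its row is read when the load reaches one.

\begin{defn}[Filling procedure]\label{defn-fill}
Let $A_0$ be a finite set. Suppose that a probability vector $\mu_A$ on $\bbS\setminus A$ is assigned to each finite set $A\supseteq A_0$. Start with the load vector $w=0$, and for $k=0,1,2,\dots$ perform the following \emph{step $k$}.
\begin{enumerate}
\item Let $y_k$ minimize $(1-w(y))/\mu_{A_k}(y)$ over the states $y$ with $\mu_{A_k}(y)>0$, with ties broken by a fixed ordering of $\bbS$. Let $s_k\ge0$ be the minimum.
\item Replace $w$ with $w+s_k\mu_{A_k}$.
\item Read the row of $y_k$ and put $A_{k+1}=A_k\cup\{y_k\}$.
\end{enumerate}
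\end{defn}

The minimum exists because $w$ and $\mu_{A_k}$ are summable, so that for each $c$ only finitely many states satisfy $w(y)+c\mu_{A_k}(y)\ge1$.

\begin{lem}\label{lem-fill}
For every finite set $B$ and $n\in\bbZ_+$, there exists $k\in\{0,1,\dots,n\}$ such that
\[
\mu_{A_k}(B)\le\frac{|B\setminus A_0|}{n+1}.
\]
\end{lem}

\begin{proof}
After step $n$, the load vector is $w=\sum_{k=0}^ns_k\mu_{A_k}$. It vanishes on $A_0$, is at most one everywhere, and equals one at the $n+1$ distinct states $y_0,\dots,y_n$. Hence
\[
\sum_{k=0}^ns_k=\|w\|\ge n+1,\qquad
\sum_{k=0}^ns_k\mu_{A_k}(B)=w(B)\le|B\setminus A_0|.
\]
The smallest of the numbers $\mu_{A_k}(B)$ is at most their weighted average.
\end{proof}

For a truncation set $A$, define the \emph{weighted exit distribution} by
\begin{equation}
\lambda_A(y)=h_o(y)u(y)/e_o,\qquad y\notin A.
\label{eq-lambda}
\end{equation}
If $e_o=0$, we put $\lambda_A=h_o$. The next lemma shows that reading the rows in $B$, whatever they contain, removes at most the fraction $\lambda_A(B)$ of the error.

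\begin{lem}\label{lem-single}
If $K=\{o\}$, then for all truncation sets $A$ and $B$,
\[
R(B)\ge(1-\lambda_A(B))R(A).
\]
\end{lem}

\begin{proof}
Apply Proposition~\ref{prop-decomp} with $A'=A\cup B$, and let $z=Z(o,o)$. We obtain
\[
(1-z)e_o'=\eta_o\ge(1-\lambda_A(B))e_o,\qquad
(1-z)M_o'=t_o+\|\rho_o\|+\eta_o\le M_o .
\]
The second equality shows that $z<1$. Dividing and using (\ref{eq-R-single}), we have $R(A')\ge(1-\lambda_A(B))R(A)$. The claim follows from $R(B)\ge R(A')$.
\end{proof}

Lemmas~\ref{lem-fill} and \ref{lem-single} lead to the main theorem.

\begin{thm}\label{thm-main}
Let $K=\{o\}$ and $P\in\calC$. Run the filling procedure with $A_0=K$ and $\mu_A=\lambda_A$. Then for all integers $0\le m\le n$,
\begin{equation}
\|\pi_{A_n}-\pi\|\le R(A_n)\le\frac{n+1}{n+1-m}\,R^*(m),
\label{eq-main}
\end{equation}
where $R(A_n)$ is computed from the rows in $A_n$ by (\ref{eq-R-single}).
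\end{thm}

\begin{rem}
Suppose that some valid method certifies the error $\varepsilon$ for $P$ from $m$ rows outside $K$. By Remark~\ref{rem-model} and (\ref{eq-main}), the filling procedure certifies $(1+\delta)\varepsilon$ from $\lfloor(1+1/\delta)m\rfloor$ such rows, for every $\delta>0$. It is not given $m$, $\varepsilon$ or $\delta$.
\end{rem}

\begin{rem}
Suppose that each row has at most $d$ nonzero entries. The inverse $G_{A_k}$ is updated by bordering in $O(k^2)$ arithmetic operations, and the rest of step $k$ takes $O(dk)$. The first $n$ steps thus cost $O(n^3+dn^2)$ operations. For $d\le n$, this is the order of one dense Gaussian elimination on $A_n$.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
The first inequality follows from (\ref{eq-R-single}), because $P$ is a completion of $A_n$. Let $B$ be a truncation set with $|B\setminus K|\le m$. By Lemma~\ref{lem-fill}, $\lambda_{A_k}(B)\le m/(n+1)$ for some $k\le n$. Lemma~\ref{lem-single} and $A_k\subseteq A_n$ then give
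\[
R(B)\ge\Big(1-\frac m{n+1}\Big)R(A_k)\ge\Big(1-\frac m{n+1}\Big)R(A_n).
\]
Taking the infimum over $B$ completes the proof.
\end{proof}

The factor in (\ref{eq-main}) cannot be lowered when $m$ divides $n+1$. By a \emph{deterministic rule} we mean any way of choosing the next row, anywhere in $\bbS$, as a function of $K,f,v$ and the rows already read. The rule may know $m$ and $n$. The following theorem is proved in Appendix~\ref{sec-lower}.

\begin{thm}\label{thm-sharp}
Let $1\le m\le n$, where $m$ divides $n+1$, and let $c<(n+1)/(n+1-m)$. There exist $\bbS$, $K=\{o\}$ and $v$, with $f\equiv1$, that have the following property. For every deterministic rule, there is $P\in\calC$ such that $R(A)>cR^*(m)$, where $A$ consists of $K$ and the first $n$ other states read by the rule.
\end{thm}

The loads cannot be dispensed with. Always reading the state with the largest $\lambda_A(y)$ may lose arbitrarily large factors in size and in error at the same time (see Remark~\ref{rem-greedy}).

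\section{Extensions of main result}\label{sec-ext}

In this section, $K$ is an arbitrary nonempty finite set, as is usual for Lyapunov functions found in applications. The error now has a second source: we do not know at which state the chain re-enters $K$. We therefore proceed in two stages. The first connects the states of $K$, and the second reduces the error.

\begin{defn}\label{defn-link}
A truncation set $A$ is \emph{linked} if $\PP_i(T_A<\sigma_j)\le1/2$ for all $i,j\in K$. The \emph{linking size} $L$ is the least value of $|B\setminus K|$ over truncation sets $B$ such that $\PP_i(T_B<\sigma_j)\le1/4$ for all $i,j\in K$.
\end{defn}

Every truncation set containing a linked set is linked. The number $L$ is finite by recurrence and depends only on $P$ and $K$. If $K=\{o\}$, then $L=0$.

\begin{defn}[Two-stage procedure]\label{defn-two}
Start from $A_0=K$.
\begin{enumerate}
\item While the current set $A$ is not linked, run the filling procedure with
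\[
\mu_A(y)=\PP_i(X_{T_A}=y\mid T_A<\sigma_j),
\]
where $(i,j)\in K^2$ maximizes $\PP_i(T_A<\sigma_j)$. Let $A_{n_0}$ be the first linked set.
\item Reset the loads to zero, and run the filling procedure from $A_{n_0}$ with
\begin{equation}
\mu_A=\tfrac13h_o+\tfrac23\lambda_A .
\label{eq-mix}
\end{equation}
Denote the resulting sets by $A_{n_0+1},A_{n_0+2},\dots$.
\end{enumerate}
\end{defn}

Both stages use only the rows in $A$, since
\[
\PP_i(X_{T_A}=y,\,T_A<\sigma_j)=h_i(y)-\frac{g_i(j)}{g_j(j)}h_j(y).
\]
The first stage rests on the following observation, which we state in a form that is used again in Section~\ref{sec-appl}.

\begin{lem}\label{lem-exit}
Consider any Markov chain on a countable set, in discrete or continuous time, and a random time $\zeta$ on the same probability space. Let $\varphi(A)=\PP(T_A<\zeta)$. If $\varphi(A)>0$, let $\nu_A$ be the distribution of $X_{T_A}$ given $T_A<\zeta$. Then $\varphi$ is nonincreasing, and $\varphi(B)\ge(1-\nu_A(B))\varphi(A)$ for all finite sets $A$ and $B$ with $\varphi(A)>0$.
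\end{lem}

\begin{proof}
The exit time increases with the set. If $T_A<\zeta$ and $X_{T_A}\notin B$, then $T_B\le T_A<\zeta$.
\end{proof}

\begin{lem}\label{lem-n0}
We have $n_0\le2L$.
\end{lem}

\begin{proof}
Let $B$ attain the minimum in the definition of $L$, and suppose that $A_0,\dots,A_n$ are not linked. For each $k\le n$, apply Lemma~\ref{lem-exit} under $\PP_i$ with $\zeta=\sigma_j$, where $(i,j)$ is the pair chosen for $A_k$. Since $\varphi(A_k)>1/2$ and $\varphi(B)\le1/4$, we obtain $\mu_{A_k}(B)>1/2$. Lemma~\ref{lem-fill} now gives $n+1<2L$.
\end{proof}

The next lemma replaces Lemma~\ref{lem-single}. Its constant depends neither on $|K|$ nor on the mixing properties of $P$. The reason is that the change in each vector $\ell_i$ is estimated relative to $R(A)$ itself.

\begin{lem}\label{lem-linked}
If $A$ is linked and $\mu_A$ is given by (\ref{eq-mix}), then for every truncation set $B$,
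\[
R(B)\ge(1-48\mu_A(B))R(A).
\]
\end{lem}

\begin{proof}
Let $A'=A\cup B$, $\beta=6\mu_A(B)$ and $r=R(A)/2$. It suffices to show that $R(A')\ge(1-8\beta)R(A)$, and we may assume that $\beta\le1/8$.

Since $A$ is linked, the strong Markov property at $\sigma_j$ gives $g_i\ge g_j/2$ and $h_i\ge h_j/2$ for all $i,j\in K$. Hence $e_j\le2e_i$ and $M_j\le2M_i$. It follows that
\[
h_i(B)\le2h_o(B)\le\beta,\qquad
\sum_{y\in B\setminus A}h_i(y)u(y)\le2e_o\lambda_A(B)\le4e_i\lambda_A(B)\le\beta e_i .
\]
Combining these inequalities with (\ref{eq-three}), we have
\begin{equation}
\sum_{j\in K}Z(i,j)\le\beta,\qquad\eta_i\ge(1-\beta)e_i,\qquad\|\rho_i\|\le\beta e_i,\qquad i\in K.
\label{eq-beta}
\end{equation}

Let $Y=\sum_{k\ge1}Z^k$. Its row sums are at most $\beta/(1-\beta)$, and thus
\begin{equation}
\sum_{j\in K}Y(i,j)M_j\le\frac{2\beta}{1-\beta}M_i .
\label{eq-Y}
\end{equation}
Solving the first equation in (\ref{eq-renewal}) yields
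\[
g_i'=g_i+\rho_i+\sum_{j\in K}Y(i,j)(g_j+\rho_j).
\]
Together with $e_i'\ge\eta_i\ge(1-\beta)e_i$, this gives
\begin{equation}
M_i'\ge M_i-\beta e_i+\sum_{j\in K}Y(i,j)t_j\ge(1-\beta)M_i .
\label{eq-Mprime}
\end{equation}
Since $g_i=M_i\ell_i$, we obtain the element-wise inequality
\[
g_i'-M_i'\ell_i\le\beta e_i\ell_i+\rho_i+\sum_{j\in K}Y(i,j)\big\{(g_j-t_j\ell_i)+\rho_j\big\}.
\]
By (\ref{eq-facts}), $e_j\le rM_j$ and $\|(g_j-t_j\ell_i)^+\|\le2rM_j$. Therefore (\ref{eq-beta}) and (\ref{eq-Y}) imply
\[
\|(g_i'-M_i'\ell_i)^+\|
\le2\beta rM_i+(2+\beta)r\sum_{j\in K}Y(i,j)M_j
\le\frac{6\beta r}{1-\beta}M_i .
\]
Dividing by $M_i'$ and using (\ref{eq-Mprime}) and $\beta\le1/8$, we have
\[
\|(\ell_i'-\ell_i)^+\|\le\frac{6\beta r}{(1-\beta)^2}\le8\beta r,\qquad i\in K.
\]

For any probability vector $q$, $\|(q-\ell_i)^+\|\le\|(q-\ell_i')^+\|+\|(\ell_i'-\ell_i)^+\|$. Proposition~\ref{prop-W} thus gives $W(q;A)\le W(q;A')+8\beta R(A)$. Taking the infimum over $q$ completes the proof.
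\end{proof}

\begin{thm}\label{thm-general}
Let $P\in\calC$ and run the two-stage procedure. For all $m,n\in\bbZ_+$ with $n\ge2L+48m$,
\begin{equation}
R(A_n)\le\Big(1-\frac{48m}{n+1-2L}\Big)^{-1}R^*(m).
\label{eq-general}
\end{equation}
In particular, if $n\ge2L+96m$, then $R(A_n)\le2R^*(m)$ and
\[
\|\pi_{A_n}-\pi\|\le W(\pi_{A_n};A_n)\le4R^*(m),
\]
where the middle term is computed from the rows in $A_n$ by (\ref{eq-W}).
\end{thm}

\begin{rem}
If the rows have finite support, a vector $q$ with $W(q;A_n)=R(A_n)$ can be found from (\ref{eq-W}) by linear programming. Its certified error is at most $(1+\delta)R^*(m)$ once $n\ge2L+48(1+1/\delta)m$. We have not tried to optimize the constant $48$.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm-general}]
By Lemma~\ref{lem-n0}, $n_0\le2L\le n$. Let $B$ be a truncation set with $|B\setminus K|\le m$. Applying Lemma~\ref{lem-fill} to the second stage, we find $k\in\{n_0,\dots,n\}$ such that
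\[
\mu_{A_k}(B)\le\frac m{n+1-n_0}\le\frac m{n+1-2L}.
\]
The set $A_k$ is linked and $R(A_k)\ge R(A_n)$. Hence Lemma~\ref{lem-linked} yields (\ref{eq-general}). The last assertion follows from Corollary~\ref{cor-R}.
\end{proof}

The start-up cost $2L$ does not grow with the required accuracy. The next theorem, proved in Appendix~\ref{sec-lower}, shows that a cost of this order cannot be avoided.

\begin{thm}\label{thm-L}
Let $n\in\bbN$ and $\delta>0$. There exist $\bbS$, a two-point set $K$ and $v$, with $f\equiv1$, that have the following property. For every deterministic rule, there is $P\in\calC$ such that
\[
L\le n+1,\qquad R^*(1)\le\delta,\qquad R(A)\ge1-\delta,
\]
where $A$ consists of $K$ and the first $n$ other states read by the rule.
\end{thm}

\section{Applications}\label{sec-appl}

We now compare the procedure with benchmarks that do not refer to certification. Throughout this section $f\equiv1$. Let $\overline\pi_A$ be the restriction of $g_o$ to $A$, divided by its mass $t_o-1=\EE_oT_A$. This is the stationary distribution of the classical truncation $P_A$ augmented in column $o$, and $\|\overline\pi_A-\pi_A\|=2/t_o$. Define
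\[
\varepsilon_m=\min_{|B\setminus K|\le m}\pi(\bbS\setminus B),\qquad
\kappa=\max_{i,j\in K}\EE_i\sigma_j,
\]
where $B$ ranges over truncation sets. Note that $\kappa=0$ if $K=\{o\}$.

\subsection{Geometric drift conditions}

\begin{assumpt}\label{assumpt-geo}
The matrix $P$ is irreducible, and $PV\le\gamma V+b\one_K$ for an unbounded function $V\ge1$ and constants $\gamma\in(0,1)$ and $b\in(0,\infty)$.
\end{assumpt}

Under this assumption, $P$ is positive recurrent and $\pi V\le C_0:=b/(1-\gamma)$ (see \cite{Meyn09}). Let $\|a\|_V=\sum_x|a(x)|V(x)$ and
\[
\varepsilon_m^V=\min_{|B\setminus K|\le m}\sum_{y\notin B}\pi(y)V(y).
\]
Any vector supported on $K$ and $m$ other states, however it is obtained, is at distance at least $\varepsilon_m$ from $\pi$ in total variation, and at least $\varepsilon_m^V$ in the $V$-norm. These are the errors of best $m$-term approximation, the benchmark used for adaptive methods in \cite{Cohe01}.

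The following lemma does not need Assumption~\ref{assumpt-geo}. It shows in particular that $R^*(m)\to0$ whenever $\pi v<\infty$.

\begin{lem}\label{lem-tail}
For $P\in\calC$ and every truncation set $B$,
\[
R(B)\le2\sum_{y\notin B}\pi(y)(u(y)+\kappa).
\]
\end{lem}

\begin{proof}
Use the notation of Section~\ref{sec-prelim} with $A=B$, and fix $i\in K$. Start the chain at $i$ and stop it at the first visit to $i$ at or after $\xi$. The mean length of this cycle is at most $M_i+\kappa$, by Proposition~\ref{prop-decomp} with $A'=\bbS$. The cycle formula gives $\pi\ge a:=g_i/(M_i+\kappa)$. Since $\ell_i\ge a$ as well, and $g_i=h_i$ outside $B$,
\[
\|(\pi-\ell_i)^+\|\le\|\pi-a\|=\frac{e_i+\kappa}{M_i+\kappa}
=\sum_{y\notin B}a(y)(u(y)+\kappa).
\]
Now use $a\le\pi$, $R(B)\le W(\pi;B)$ and (\ref{eq-W}).
\end{proof}

\begin{thm}\label{thm-geo}
Suppose that Assumption~\ref{assumpt-geo} holds. Use the two-stage procedure with $n\ge2L+96m$, or, if $K=\{o\}$, the procedure of Theorem~\ref{thm-main} with $n\ge2m$.
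\begin{enumerate}
\item If $v=1+\log V/\log(1/\gamma)$ outside $K$, then
\[
\|\overline\pi_{A_n}-\pi\|\le14\,\varepsilon_m\Big(\kappa+\frac{\log(C_0/\varepsilon_m)}{\log(1/\gamma)}\Big).
\]
\item If $v=V/(1-\gamma)$ outside $K$, then for all sufficiently large $m$,
\[
\|\overline\pi_{A_n}-\pi\|_V\le C\varepsilon_m^V,
\]
where $C$ depends only on $b$, $\gamma$ and $\kappa$.
\end{enumerate}
\end{thm}

\begin{rem}
In the setting of Proposition~\ref{prop-Masu}, let $V_k=\min_iV(k,i)\to\infty$. With the best $l$, the bound of that proposition is of order $(\log V_k)/V_k$. Since $\varepsilon_{kd}\le C_0/V_k$, statement (a) gives this order from $O(kd)$ rows. It needs no monotonicity of $P$, and it is governed by the true tail of $\pi$, which may be much smaller than $1/V_k$.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm-geo}]
Write $R$, $t$ and $e$ for $R(A_n)$, $t_o$ and $e_o$. We have $t\ge2$ and $e/(t+e)\le R/2$. Once (\ref{eq-drift}) is checked, Theorem~\ref{thm-main} or \ref{thm-general} gives $R\le2R^*(m)$. Note also that $V\ge1/\gamma$ outside $K$, because $1\le PV\le\gamma V$ there.

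We first prove (a). Jensen's inequality gives $P\log V\le\log PV$, which is finite everywhere and is at most $\log V-\log(1/\gamma)$ outside $K$. Thus (\ref{eq-drift}) holds, and $u\ge1$ outside $K$. Let $B$ attain $\varepsilon_m$. By Jensen's inequality again, $\sum_{y\notin B}\pi(y)\log V(y)\le\varepsilon_m\log(C_0/\varepsilon_m)$. Lemma~\ref{lem-tail} then yields
\[
R\le4\varepsilon_m\Big(\kappa+\frac{\log(C_0/\varepsilon_m)}{\log(1/\gamma)}\Big).
\]
Since $e\ge1$, we have $2/t\le3/(t+1)\le3e/(t+e)\le3R/2$. Hence $\|\overline\pi_{A_n}-\pi\|\le2/t+2R\le7R/2$, which proves (a).

Next we prove (b). Outside $K$ we have $Pv\le v-V$, so that (\ref{eq-drift}) holds. Lemma~\ref{lem-tail} gives
\begin{equation}
R\le4\big(\kappa+(1-\gamma)^{-1}\big)\varepsilon_m^V .
\label{eq-RV}
\end{equation}
Take $m$ so large that the right hand side is at most one. Then $e\le t$, and thus $e/t\le2e/(t+e)\le R$. Further, outside $K$ we have $v\ge1/(\gamma(1-\gamma))\ge4$. Hence $v\le4u/3$ there, and $e\ge3$.

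For the chain started at $o$, let $\overline\rho(x)$ be the mean number of visits to $x$ from time $T_{A_n}$ until just before the next visit to $o$. We split this period at the entrance to $K$. For the first part, we use (\ref{eq-comparison}) with $f$ replaced by $V$. For the second part, the cycle formula for a round trip from $j\in K\setminus\{o\}$ through $o$ gives $\EE_j\sum_{k<\sigma_o}V(X_k)\le2\kappa\,\pi V$. Therefore
\[
\|\overline\rho\|_V\le\sum_yh_o(y)v(y)+2\kappa C_0\le\frac{4+2\kappa C_0}{3}\,e .
\]
The cycle formula also gives $(t-1+\|\overline\rho\|)\pi=(t-1)\overline\pi_{A_n}+\overline\rho$, that is, $(t-1)(\pi-\overline\pi_{A_n})=\overline\rho-\|\overline\rho\|\pi$. Since $t-1\ge t/2$,
\[
\|\pi-\overline\pi_{A_n}\|_V\le\frac{2(1+C_0)\|\overline\rho\|_V}{t}
\le\frac23(1+C_0)(4+2\kappa C_0)R .
\]
Combining this with (\ref{eq-RV}) proves (b).
\end{proof}

\subsection{Truncation without a drift condition}

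Finally, we consider problems in which the error is an exit probability.

\begin{thm}\label{thm-exit}
In the setting of Lemma~\ref{lem-exit}, let the chain start at $o$. Run the filling procedure with $A_0=\{o\}$ and $\mu_A=\nu_A$, keeping the set fixed if $\varphi$ reaches zero. Then for $0\le m\le n$ and every set $B$ with $|B\setminus\{o\}|\le m$,
\[
\varphi(A_n)\le\frac{n+1}{n+1-m}\,\varphi(B).
\]
\end{thm}

\begin{proof}
We may assume that $\varphi(A_n)>0$. Choose $k\le n$ by Lemma~\ref{lem-fill}. Lemma~\ref{lem-exit} then gives $\varphi(B)\ge(1-m/(n+1))\varphi(A_k)\ge(1-m/(n+1))\varphi(A_n)$.
\end{proof}

\begin{rem}
For a non-explosive continuous-time chain and a fixed time $\zeta$, the number $\varphi(A)$ is exactly the $\ell^1$-error at time $\zeta$ of the finite state projection onto $A$ \cite{Muns06}. Thus the projection onto $A_{2m}$ has at most twice the error of the best projection onto $m+1$ states. For $\zeta=\infty$, a set with $\varphi(B)\le\varepsilon$ is an $\varepsilon$-core in the sense of \cite{Ahma22}. Although finding a smallest $\varepsilon$-core is NP-hard, the procedure finds a $2\varepsilon$-core of at most twice that size, and reads no row outside it.
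\end{rem}

\begin{cor}\label{cor-ratio}
Let $P$ be any irreducible and positive recurrent stochastic matrix on $\bbS$, and let $K=\{o\}$. Run the procedure of Theorem~\ref{thm-exit}, taking for $\zeta$ the first return time to $o$. Then for $n\ge2m$ and $x\ne o$,
\[
1-2\varepsilon_m(\EE_o\sigma_x+\EE_x\sigma_o)
\le\frac{\overline\pi_{A_n}(x)/\overline\pi_{A_n}(o)}{\pi(x)/\pi(o)}\le1 .
\]
\end{cor}

\begin{proof}
The ratios $\pi(x)/\pi(o)$ and $\overline\pi_{A_n}(x)/\overline\pi_{A_n}(o)$ are the mean numbers of visits to $x$ before $\zeta$ and before $\min(\zeta,T_{A_n})$, respectively. Their difference is nonnegative and at most $\varphi(A_n)\EE_x\sum_{k<\sigma_o}\one\{X_k=x\}$. By the cycle formula, the last expectation equals $\pi(x)(\EE_o\sigma_x+\EE_x\sigma_o)$. Finally, $\varphi(B)$ is at most the mean time spent outside $B$ before $\zeta$, which is $\pi(\bbS\setminus B)/\pi(o)$. Theorem~\ref{thm-exit} thus gives $\varphi(A_n)\le2\varepsilon_m/\pi(o)$.
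\end{proof}

\appendix

\section{Lower bounds}\label{sec-lower}

In both proofs, we define the rows of $P$ as the rule asks for them, and fill in the remaining rows afterwards. Since the rule is deterministic, it makes the same requests when run on the final matrix. We may assume that it never reads a row twice.

\begin{proof}[Proof of Theorem~\ref{thm-sharp}]
Write $n+1=Nm$, where $N\ge2$, so that $(n+1)/(n+1-m)=N/(N-1)$. Let $\Lambda$ be a large number. Put $\bbS=\{o\}\cup\bbN^2$ and $v(k,j)=\Lambda+k$, and call $k$ the level of $(k,j)$. Define
\[
p(o,(1,j))=\frac1{N\Lambda^2}\quad(1\le j\le N),\qquad p(o,o)=1-\frac1{\Lambda^2}.
\]
We maintain $N$ disjoint paths, called branches. The last state of a branch is its tip, and its row is still undefined. Initially the branches are the single states $(1,1),\dots,(1,N)$. To \emph{extend} a branch with tip $y$ at level $k$, choose a state $y'$ at level $k+1$ that lies on no branch and whose row is undefined. Put
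\[
p(y,y')=\frac{\Lambda+k-1}{\Lambda+k+1},\qquad p(y,o)=1-p(y,y'),
\]
and make $y'$ the new tip. The row of $y$ satisfies (\ref{eq-drift}).

When the rule reads a tip, we extend that branch. When it reads any other state, we give that state the row $\delta_o$. After $n=Nm-1$ requests, some branch has been extended at most $m-1$ times. Extend it until it has $m$ states, and give its tip the row $\delta_o$. Let $B$ consist of $o$ and this branch. Give the tip of another branch a strictly positive row satisfying (\ref{eq-drift}), which is possible by putting most of the mass on $o$. Give all remaining states the row $\delta_o$. The resulting matrix is irreducible and satisfies (\ref{eq-drift}), and so belongs to $\calC$.

Let $\tau$ be the first return time to $o$. For any truncation set with exit time $T$, regeneration at $o$ gives
\[
\frac{e_o}{t_o}=\frac{\EE_o[u(X_T);\,T<\tau]}{\EE_o[\min(T+1,\tau)]}.
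\]
We evaluate this for $A$ and $B$ as $\Lambda\to\infty$. Only levels up to $n+1$ are involved, and so the estimates are uniform in the rule. In both cases the denominator is $1+O(\Lambda^{-2})$. An excursion from $o$ can leave $A$ at exactly one state of each of the $N$ branches. It can leave $B$ only at the first states of the other $N-1$ branches. Each of these states is reached with probability $(1+O(\Lambda^{-1}))/(N\Lambda^2)$ and has $u=\Lambda+O(1)$. Hence (\ref{eq-R-single}) gives
\[
R(A)=\frac{2+O(\Lambda^{-1})}{\Lambda},\qquad
R^*(m)\le R(B)=\frac{N-1}N\cdot\frac{2+O(\Lambda^{-1})}{\Lambda}.
\]
The claim follows for sufficiently large $\Lambda$.
\end{proof}

\begin{rem}\label{rem-greedy}
Fix any $N$ and $n$, and modify the construction to have $N+1$ branches. Let $N$ of them be single states with row $\delta_o$, each entered with probability $\Lambda^{-2}/(N+2)$. Let the last branch be entered with twice this probability, extend it $n$ times, and give its tip the strictly positive row. For large $\Lambda$, the rule that always reads the state with the largest $\lambda_A(y)$ spends its first $n$ requests on the last branch. The same computation shows that $R(A)/R^*(N)\ge(N+2)/2-O(\Lambda^{-1})$, however large $n/N$ is.
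\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm-L}]
Let $K=\{o,a\}$ and $\bbS=K\cup\bbN$, and put $v(y)=y+1$ for $y\in\bbN$. For a small $\theta>0$, define
\[
p(o,o)=1-\theta,\qquad p(o,a)=\theta,\qquad p(a,y)=\frac1{n+1}\quad(1\le y\le n+1).
\]
Fix a strictly positive probability vector $q$ with $q(o)\ge3/4$ and $qv\le1$. Answer each of the $n$ requests with the row $\delta_a$. Some state $y^*\le n+1$ remains unread. Give it the row $q$, and give all remaining states the row $\delta_a$. Then $P\in\calC$, and the set $K\cup\{1,\dots,n+1\}$ shows that $L\le n+1$.

The parameter $\theta$ affects only the holding time at $o$. Thus, for fixed $y^*$ and a fixed truncation set, $e_i$ and $g_i(x)$ with $x\ne o$ do not depend on $\theta$, while $g_i(o)$ is proportional to $1/\theta$. There are only finitely many possibilities for $y^*$ and for $A\cap\{1,\dots,n+1\}$, and the other states of $A\setminus K$ cannot be reached from $K$ before $T_A$. The following limits as $\theta\downarrow0$ are therefore uniform in the rule.

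For the set $A$, the chain started at $a$ cannot reach $o$ before $T_A$, and so $\ell_a(o)=0$. By (\ref{eq-facts}), $R(A)\ge g_o(o)/t_o\to1$. For the set $B=K\cup\{y^*\}$, we have $g_i(o)\to\infty$ for both $i\in K$, and so $\ell_i(o)\to1$. By (\ref{eq-W}), $R^*(1)\le W(\delta_o;B)=2\max_{i\in K}(1-\ell_i(o))\to0$.
\end{proof}

\end{document}
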